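\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\def\R{\mathbb R}\def\cP{\mathcal P}\def\cU{\mathcal U}\def\cK{\mathcal K}
\def\cE{\mathcal E}\def\cM{\mathcal M}
\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\ve{\varepsilon}\def\ep{\epsilon}
\def\la{\lambda}\def\ka{\kappa}\def\vp{\varphi}\def\pa{\partial}\def\tri{\triangle}
\def\supp{\operatorname{supp}}\def\dist{\operatorname{dist}}\def\Re{\operatorname{Re}}

\title{\bf The Exact Number of Logarithms in an Inverse Source Problem for (Time-Fractional) Diffusion in Time-Dependent Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $\rho$ in $(\pa_t^\al-\tri+q(x,t))u=\rho(t)g(x)$, $0<\al\le1$, from observation at a point outside $\supp g$. Suppose that $\rho$ is bounded in $C^1$ and changes sign at most $N$ times, and that the known potential $q$ has $k$ bounded time derivatives. In dimensions $d\ge2$ we determine the modulus of continuity of this problem up to a constant factor. It is the power $-2(2/\al-1)$ of an iterated logarithm, and the number of logarithms is exactly
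\[1+\Big\lfloor\frac N{\lfloor k+\al\rfloor+1}\Big\rfloor.\]
In particular, the $(N+1)$-fold logarithm of Liu and Zhang is the true modulus for continuous potentials when $\al<1$. Without the restriction on sign changes, uniqueness fails: an arbitrarily weak $C^\infty$ potential or drift can hide a source from any given finite set of sensors. If $q$ is analytic in time, one sensor again determines $\rho$.

\medskip\noindent{\bf Keywords} Fractional diffusion equation, Inverse source problem, Iterated logarithmic stability, Optimality, Non-uniqueness
\end{abstract}

\section{Introduction}

Fix $0<\al\le1$ and $T>0$. Let $J^\gamma$ be the Riemann--Liouville integral of order $\gamma$, and let $\pa_t^\al f=J^{1-\al}f'$ be the Caputo derivative. We study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}(\pa_t^\al-\tri+q(x,t))u=\rho(t)g(x),&x\in\R^d,\ 0<t<T,\\ u(x,0)=0,&x\in\R^d.\end{cases}
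\end{equation}
Here $g$ describes where a contaminant is released, $\rho$ is the history of the release, and $q$ is the absorption rate of the medium.

\begin{prob}\label{prob}
Let $q$, $g$ and a point $x_0\notin\supp g$ be known. Determine $\rho$ from $u(x_0,t)$, $0<t<T$.
\end{prob}

The condition $x_0\notin\supp g$ is natural when the source is dangerous to approach, and it is the main difficulty. If the source does not vanish at $x_0$, one obtains a Volterra equation of the second kind and Lipschitz stability \cite{SY,FK}. For a remote sensor the equation is of the first kind, and its kernel vanishes to infinite order on the diagonal.

The theory for a remote sensor was developed for time-independent media, where this equation is a convolution. For $g\ge0$, uniqueness follows from the maximum principle and Titchmarsh's theorem \cite{LRY}. Cannon and P\'erez Esteva \cite{CP} obtained logarithmic stability for the heat equation from data on $(0,\infty)$. Saitoh, Tuan and Yamamoto \cite{STY} introduced the assumption that $\rho$ changes sign at most $N$ times, and stated a H\"older estimate on a shorter time interval. Liu and Zhang \cite{LZ} questioned its proof. For $q=0$ and $\rho$ bounded in $C^1$ they established
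\begin{equation}\label{LZ}
\|\rho\|_{L^1(0,T-\de_*)}\le C\Big(\log_{N+1}\frac1D\Big)^{-2(2/\al-1)},\qquad D=\|u(x_0,\cdot)\|_{L^1(0,T)}.
\end{equation}
Here $\de_*$ is small and $\log_\ell$ is the $\ell$-fold iterate of the logarithm. They raised two questions: whether \eqref{LZ} can be improved, and whether it extends to more general operators. Estimate \eqref{LZ} is the one recorded for remote sensors in the survey \cite{LLY} and in the recent paper \cite{LLYu}, which proves sharp H\"older stability for a space-fractional equation with a kernel vanishing to finite order.

Real media change in time, and then the convolution structure is lost. For coefficients depending on $x$ and $t$, a stability estimate for a temporal source was derived in \cite{DT} by Carleman estimates. Such estimates use data on an open set or a hypersurface, which finitely many sensors do not supply when $d\ge2$. Uniqueness for another class of degenerate non-convolution Volterra equations is studied in \cite{DO}.

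This paper shows that in time-dependent media the iterated logarithm belongs to the problem itself. Theorem \ref{main} gives the exact modulus of continuity in terms of $\al$, $N$ and the time regularity of $q$. Theorem \ref{nonuniq} shows that without a bound on sign changes no finite set of sensors suffices, even for $C^\infty$ coefficients. Theorem \ref{analytic} restores uniqueness for potentials analytic in time. The optimality of a single logarithm is known for many inverse problems \cite{Man,KRS}, and double logarithmic upper bounds are common, for example in \cite{CDR}. We do not know of an earlier problem in which an iterated logarithm was shown to be the exact modulus.

Section \ref{s2} collects kernel estimates and states the results. Sections \ref{s3} and \ref{s4} prove the upper and lower bounds of Theorem \ref{main}. Section \ref{s5} treats sources with no restriction on their signs, and Section \ref{s6} lists what remains open.

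\section{Preliminaries and Main Results}\label{s2}

We write $C,c$ for positive constants, and $a\asymp b$ for $ca\le b\le Ca$. The Laplace variable is $\la$, and
\[\mu=\la^{\al/2},\qquad\be=\frac\al{2-\al},\qquad\vp(r,t)=\max_{\la>0}(r\mu-\la t)=c_\al r^{1+\be}t^{-\be}.\]
Let $G_\mu$ be the kernel of $(\mu^2-\tri)^{-1}$ on $\R^d$. The asymptotics of the Bessel function $K_{d/2-1}$ give
\begin{equation}\label{G}
G_\mu(x)=c_d\,\mu^{\frac{d-3}2}|x|^{-\frac{d-1}2}e^{-\mu|x|}\big(1+O(|\mu|^{-1})\big)
\end{equation}
as $\mu\to\infty$ in $|\arg\mu|\le\pi/4$, locally uniformly in $x\ne0$.

Let $Y(x,t)=Y_d(|x|,t)$ be the function whose Laplace transform in $t$ is $G_\mu(x)$. It is the Green function of $\pa_t^\al-\tri$ (see \cite{EK}). For $\al=1$ it is the heat kernel. For $\al<1$ it is the integral over $\tau>0$ of the heat kernel at time $\tau$ against the stable density in $t$ with Laplace transform $e^{-\tau\la^\al}$. We use the standard properties
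\begin{equation}\label{Y}
\begin{gathered}
Y_d>0,\qquad \frac{\pa Y_d}{\pa(r^2)}=-\pi Y_{d+2},\qquad Y(x,t)=t^{\al-1-\al d/2}\,Y(t^{-\al/2}x,1),\\
\|\pa_t^iY(\cdot,t)\|_{L^1}=C_it^{\al-1-i},\qquad\|\nabla Y(\cdot,t)\|_{L^1}=Ct^{\al/2-1}.
\end{gathered}
\end{equation}
Put $S[F](x,t)=\int_0^t\!\int Y(x-y,t-s)F(y,s)\,dy\,ds$. The solution of \eqref{eq} is the unique bounded continuous $u$ with $u=S[\rho g-qu]$. When $qu$ is replaced by $b\cdot\nabla u$, we also require $\nabla u$ to be bounded. In both cases uniqueness follows from \eqref{Y} and Gronwall's inequality.

For $r>0$, we write $V\in\cK(r)$ if $V$ is the inverse Laplace transform of a function that is holomorphic in a half-plane $\Re\la\ge\la_0$ and satisfies there
\[|\widehat V(\la)|\le C_0|\mu|^{C_0}e^{-r\Re\mu}.\]
By \eqref{G} and \eqref{Y}, $Y(x,\cdot)$ and its $x$-derivatives belong to $\cK(|x|)$.

\begin{lem}\label{kernel}
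The following hold for $0<t\le T$, uniformly for $r$ in compact subsets of $(0,\infty)$.

{\rm(a)} $Y_d(r,t)\asymp t^{-1-\be(d-2)/2}e^{-\vp(r,t)}$.

{\rm(b)} Each $V\in\cK(r)$ is smooth on $\R$ and vanishes on $(-\infty,0]$. Moreover
\[|V^{(i)}(t)|\le C_it^{-C_i}e^{-\vp(r,t)},\qquad|V^{(i)}(t)|\le C^{i+1}(i+1)^{2i/\al},\]
with constants depending on $V$ only through $C_0$ and $\la_0$.
\end{lem}

\begin{proof}
Inversion on the line $\Re\la=\la_0$, where $\Re\mu\ge|\mu|/\sqrt2$, gives the smoothness and the last inequality. For the other estimates we may assume that $t$ is small. The maximum defining $\vp$ is attained at $\la_*=(\al r/2t)^{1+\be}$, and $\mu_*=\la_*^{\al/2}\asymp t^{-\be}$. On the line $\la=\la_*(1+i\xi)$,
\[\la t-r\mu=-\vp(r,t)+r\mu_*\phi(\xi),\qquad\phi(\xi)=1+\tfrac{i\al}2\xi-(1+i\xi)^{\al/2}.\]
Here $\phi(\xi)=-\frac\al4(1-\frac\al2)\xi^2+O(\xi^3)$ and $\Re\phi(\xi)\le-c\min(\xi^2,|\xi|^{\al/2})$. Inversion on this line proves the first inequality in (b). Laplace's method and \eqref{G} give $Y_d\asymp\la_*\mu_*^{(d-4)/2}e^{-\vp}$, which is (a).
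\end{proof}

Let $\theta$ be the infinite convolution of the normalized indicator functions of the balls $\{|x|<2^{-j}\}$, $j\ge2$. It is smooth, radial and non-negative, has integral $1$, and is supported in the unit ball. Put $\theta_h=h^{-d}\theta(\cdot/h)$. The next lemma cancels the signal of a distant source by means of small sources placed closer to the sensors.

\begin{lem}\label{cancel}
Let $|x_i-y_i|=r'$ and $|x_i-y_j|>r'$ for $1\le i\ne j\le m$, and let $0<h<r'$. Let $f\in L^1$ have compact support at distance at least $r>r'$ from every $x_i$. Then there are real $V_j\in\cK(r-r')$ such that, for all $\eta\in C[0,T]$ and all $i$,
\[S\Big[\eta f+\sum_j(V_j*\eta)\,\theta_h(\cdot-y_j)\Big](x_i,\cdot)=0.\]
For $m=1$, the constants $C_0,\la_0$ are uniform as long as $\|f\|_{L^1}$ and $\supp f$ stay bounded and $r'$, $r-r'$ stay in a compact subset of $(0,\infty)$.
\end{lem}

\begin{proof}
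Let $\Theta(\mu)=\int e^{\mu\mathbf e\cdot x}\theta(x)\,dx$, where $|\mathbf e|=1$. The product formula for the Bessel function $I_{d/2}$ shows that $\Theta$ is a product of factors $1+a\mu^2$ with $a>0$. Hence $|\Theta|\ge1$ for $|\arg\mu|\le\pi/4$. The mean value property of $\mu^2-\tri$ gives $(G_\mu*\theta_h)(x)=\Theta(h\mu)G_\mu(x)$ for $|x|>h$. By \eqref{G}, the matrix $\mathbb G=(G_\mu(x_i-y_j))$ equals $G_\mu(x_1-y_1)(I+o(1))$ as $\Re\la\to\infty$. We take $(\widehat V_j)_j=-\Theta(h\mu)^{-1}\mathbb G^{-1}\big((G_\mu*f)(x_i)\big)_i$.
\end{proof}

We now introduce the admissible sets. Fix $M,\Lambda>0$ and integers $N,k\ge0$. As in \cite{STY,LZ}, let $\cU_N$ consist of the $\rho$ with $\|\rho\|_{C^1[0,T]}\le M$ that change sign at most $N$ times. This means that there are points $0=t_0<\dots<t_{N'+1}=T$, with $N'\le N$, such that $\rho$ is alternately $\ge0$ and $\le0$ on the intervals between them. Let $\cP_k$ consist of the $q$ for which $\pa_t^iq$ is continuous on $\R^d\times[0,T]$ and bounded by $\Lambda$ for $0\le i\le k$. The modulus of continuity of Problem \ref{prob} is
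\[\omega_{N,k}(D)=\sup\big\{\|\rho\|_{L^1(0,T)}:\ \rho\in\cU_N,\ q\in\cP_k,\ \|u(x_0,\cdot)\|_{L^1(0,T)}\le D\big\}.\]
By linearity, $\rho$ stands for the difference of two release histories. We assume that
\begin{equation}\label{g1}
g\ge0\text{ is H\"older continuous and compactly supported},\quad g\not\equiv0,\quad r_0:=\dist(x_0,\supp g)>0.
\end{equation}
For the lower bound we also assume that $g$ vanishes to finite order at a nearest point of its support. That is, for some unit vector $\mathbf e$ and some $c_0,p>0$,
\begin{equation}\label{g2}
g(x_0+(r_0+h)\mathbf e)\ge c_0h^p\quad\text{for all small }h>0.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{g1}, and put
\[\nu=\lfloor k+\al\rfloor,\qquad n=\nu+1,\qquad\ell=1+\lfloor N/n\rfloor.\]

{\rm(a)} For every $d\ge1$ and all small $D>0$,
\[\omega_{N,k}(D)\le C\Big(\log_\ell\frac1D\Big)^{-2(2/\al-1)}.\]

{\rm(b)} If $d\ge2$ and \eqref{g2} holds, then for all small $D>0$,
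\[\omega_{N,k}(D)\ge c\Big(\log_\ell\frac1D\Big)^{-2(2/\al-1)}.\]

{\rm(c)} If in addition $k=0$, the lower bound is attained along a sequence $D\to0$ with one fixed potential $q\in\cP_0$.
\end{thm}

For $\al<1$ and $k=0$ we have $\ell=N+1$. Thus \eqref{LZ} extends to continuous potentials and to the whole interval $(0,T)$, and then neither the number of logarithms nor the exponent can be improved, however small $\Lambda$ is. For the heat equation with $k=0$, the number is $1+\lfloor N/2\rfloor$. Each further time derivative of $q$ makes a logarithm cost one more sign change. When $\lfloor k+\al\rfloor\ge N$, and in particular when $q=0$, a single logarithm is left.

The threshold $n$ has a simple origin. A pulse of duration $\de$ with $j$ sign changes can have $j$ vanishing moments, which reduces its distant signal by the factor $\de^j$. A potential in $\cP_k$ can convert a fraction $\de^{k+\al}$ of the same pulse into a field that vanishes at the sensor but not near it. If $j>k+\al$, this field is strong enough for the potential to cancel the signal.

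Part (a) implies uniqueness among sources with finitely many sign changes. That restriction cannot be removed.

\begin{thm}\label{nonuniq}
Let $d\ge2$, $g\in C_0^\infty(\R^d)$, $g\not\equiv0$, and $x_1,\dots,x_m\notin\supp g$. For every $k\ge0$ and $\ve>0$ there exist $q\in C_0^\infty(\R^d\times[0,T])$ with $\|q\|_{C^k}\le\ve$, and $\rho\in C^\infty[0,T]$ with $0\in\supp\rho$, such that the solution of \eqref{eq} satisfies
\[u(x_i,t)=0\qquad(1\le i\le m,\ 0\le t\le T).\]
The same is true with $qu$ replaced by a drift term $b\cdot\nabla u$, where $b\in C_0^\infty(\R^d\times[0,T];\R^d)$ and $\|b\|_{C^k}\le\ve$.
\end{thm}

After scaling $\rho$, the positive release histories $1$ and $1+\rho$ give identical readings at all sensors. This happens even for $\al=1$ and $g\ge0$, where the strong maximum principle and unique continuation both hold.

\begin{thm}\label{analytic}
Assume \eqref{g1}, and let $q\in\cP_0$ be real analytic as a map from $[0,T]$ to $L^\infty(\R^d)$. If $\rho\in L^\infty(0,T)$ and $u(x_0,\cdot)=0$ on $(0,T)$, then $\rho=0$.
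\end{thm}

\section{Proof of the Stability Estimate}\label{s3}

In this section all constants are uniform over $q\in\cP_k$ and $\rho\in\cU_N$. After enlarging $\Lambda$ by a constant factor, we may assume that $q$ is defined for all $t\in\R$ with the same bounds. The Neumann series for $u$ gives
\begin{equation}\label{volt}
u(x_0,t)=\int_0^tK(t-s,s)\rho(s)\,ds,\qquad K=\sum_{j\ge0}(-1)^jK_j,
\end{equation}
where
\[K_j(\tau,s)=\int Y(x_0-y_j,\tau-\tau_j)\prod_{i=1}^j\big[q(y_i,s+\tau_i)\,Y(y_i-y_{i-1},\tau_i-\tau_{i-1})\big]\,g(y_0).\]
The integral is over $y_0,\dots,y_j\in\R^d$ and $0=\tau_0<\tau_1<\dots<\tau_j<\tau$. We have $K\ge0$. To see this, expand instead around the positive Green function of $\pa_t^\al-\tri+\Lambda$, and use $\Lambda-q\ge0$.

Let $K^+(\tau)\le C\tau^{\al-1}e^{C\tau}$ be the kernel for the constant potential $-2\Lambda$. Since $j^i\le C2^j$ for $i\le k$, termwise comparison gives
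\begin{equation}\label{major}
K\le K^+,\qquad|\pa_s^i(K(\tau,s)-K_0(\tau))|\le C(K^+(\tau)-K_0(\tau))\quad(0\le i\le k).
\end{equation}
The Laplace transforms of $K_0$ and $K^+$ are $\ka:=(G_\mu*g)(x_0)$ and $\ka':=(G_{\mu'}*g)(x_0)$, where $\mu'^2=\mu^2-2\Lambda$. For real $\la\to\infty$, \eqref{G} and \eqref{g1} yield
\begin{equation}\label{kappa}
\ka\ge e^{-C\mu},\qquad\ka'/\ka\to1.
\end{equation}
Define $Q_\la(s)=\ka^{-1}\int_0^\infty e^{-\la\tau}K(\tau,s)\,d\tau$.

\begin{lem}\label{Q}
We have $Q_\la\in C^\nu(\R)$, and $\la^{-i}\|\pa_s^i(Q_\la-1)\|_\infty\to0$ as $\la\to\infty$ for $0\le i\le\nu$.
\end{lem}

\begin{proof}
For $i\le k$ this follows from \eqref{major} and \eqref{kappa}. It remains to treat $\al=1$ and $i=k+1$.

Let $\Psi(y,s)$ be $\ka Q_\la(s)$ with $g$ replaced by the Dirac mass at $y$, and let $G=G_{\mu'}(x_0-\cdot)$. The same termwise comparison gives $|\pa_s^k(q\Psi)|\le CG$. Separating the first factor $q$ in each $K_j$, we obtain
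\[\ka(Q_\la(s)-1)=-\int_s^\infty\langle g_{t-s},(q\Psi)(\cdot,t)\rangle\,dt,\qquad g_\tau=e^{-\la\tau}e^{\tau\tri}g.\]
We put $k$ derivatives on $q\Psi$, and the last one on $g_{t-s}$ and the limit of integration. This gives
\[\ka\,|\pa_s^{k+1}Q_\la|\le C\ka'+C\int_0^\infty\langle|\pa_\tau g_\tau|,G\rangle\,d\tau.\]
If $\gamma$ is the H\"older exponent of $g$, then $\|\pa_\tau g_\tau\|_\infty\le C(\la+\tau^{\gamma/2-1})$. Also $\|G\|_{L^1}\le1$. Hence the integral over $(0,\tau_1)$ is at most $\ka$ if $\tau_1=e^{-C\mu}$ with $C$ large.

The formula for the heat kernel and $g\ge0$ give $\pa_\tau g_\tau\ge-(\la+\frac d{2\tau})g_\tau$. Therefore $|\pa_\tau g_\tau|\le\pa_\tau g_\tau+(2\la+\frac d\tau)g_\tau$. The semigroup property gives $\langle g_\tau,G\rangle\le\ka'$, and the resolvent identity gives $\int_0^\infty\langle g_\tau,G\rangle\,d\tau=(\ka'-\ka)/(2\Lambda)$. So the integral over $(\tau_1,\infty)$ is at most
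\[(2\la+d)\frac{\ka'-\ka}{2\Lambda}+d\,\ka'\log\frac1{\tau_1}=o(\la\ka).\qedhere\]
\end{proof}

We shall test \eqref{volt} against a function with the same signs as $\rho$. It is supplied by a quantitative form of the classical Rolle argument for Chebyshev systems \cite{KS}.

\begin{lem}\label{cheb}
For each $m\ge0$ there are $\ve_m,C_m>0$ with the following property. Let $L>0$ and $\|f_j-1\|_{C^m[0,L]}\le\ve_m$ for $0\le j\le m$. Suppose that $\Phi=\sum_{j=0}^ma_je^{-j\xi}f_j(\xi)$, with $\max|a_j|=1$, vanishes on a set $\Xi\subset(0,L)$ of $m$ points. Then $\Phi$ changes sign at each point of $\Xi$, and
\[|\Phi(\xi)|\ge e^{-C_m(1+L)}\dist(\xi,\Xi)^m\quad(0\le\xi\le L).\]
For $m=0$ the last factor is read as $1$.
\end{lem}

\begin{proof}
The case $m=0$ is clear. For $m\ge1$, put
\[\Phi_1=-e^\xi(\Phi/f_0)'=\sum_{j=1}^mja_je^{-(j-1)\xi}\tilde f_j,\qquad\tilde f_j=\frac{f_j}{f_0}-\frac1j\Big(\frac{f_j}{f_0}\Big)'.\]
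Then $\|\tilde f_j-1\|_{C^{m-1}}\le C\ve_m$. Since $\Phi$ has a zero, $\max_{j\ge1}|a_j|\ge c$. By Rolle's theorem, $\Phi_1$ vanishes on a set $\Xi'$ of $m-1$ points strictly interlacing $\Xi$. By induction, $|\Phi_1|\ge e^{-C(1+L)}\dist(\cdot,\Xi')^{m-1}$. In particular, the zeros of $\Phi$ in $\Xi$ are simple. Any $\xi\notin\Xi$ is joined to a point of $\Xi$ by an interval $I$ whose interior misses $\Xi'$. Hence
\[|\Phi(\xi)/f_0(\xi)|=\int_Ie^{-\xi'}|\Phi_1(\xi')|\,d\xi'\ge e^{-C(1+L)}|I|^m.\qedhere\]
\end{proof}

Put $E(t)=\|u(x_0,\cdot)\|_{L^1(0,T)}+\|\rho\|_{L^1(0,t)}$. Part (a) of the next lemma is the reverse convolution argument of \cite{STY,LZ}. Part (b) crosses $\nu$ sign changes without losing a logarithm.

\begin{lem}\label{steps}
Let $\vartheta=1/(8n)$. There are $C_1,\de_0>0$ such that the following hold whenever $0<\de\le\de_0$ and $E(a)\le\ve\le\exp(-C_1\de^{-\be})$, with $\ve>0$.

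{\rm(a)} If $\rho$ keeps its sign on $(a,b+\de)\subset(0,T)$, then $E(b)\le\ve^\vartheta$.

{\rm(b)} If $\rho$ changes sign at most $\nu$ times on $(a,a+2\de)\subset(0,T)$, then $E(a+\de)\le\ve^\vartheta$.
\end{lem}

\begin{proof}
By \eqref{major}, the contribution of $\rho|_{(0,a)}$ to \eqref{volt} has $L^1(0,T)$-norm at most $C\ve$.

(a) Take $\la=C'\de^{-1-\be}$ with $C'$ large. Since $K\ge0$, Lemma \ref{Q} and \eqref{kappa} give
\[\int_0^\de K(\tau,s)\,d\tau\ge\ka Q_\la(s)-Ce^{-\la\de/2}\ge e^{-C\de^{-\be}}.\]
Integrating \eqref{volt} over $(a,b+\de)$, we get $e^{-C\de^{-\be}}\|\rho\|_{L^1(a,b)}\le C\ve$. This suffices when $C_1$ is large.

(b) Define $\la$ by $e^{-2\la\de}=\ve$. The function $t\mapsto\int_a^{\min(t,a+2\de)}K(t-s,s)\rho(s)\,ds$ has $L^1(a,a+2\de)$-norm at most $C\ve$. For all $t>a$ it is bounded by $Ce^{C(t-a)}$. Its Laplace transform therefore gives
\begin{equation}\label{mom}
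\Big|\int_a^{a+2\de}e^{-\la'(s-a)}Q_{\la'}(s)\rho(s)\,ds\Big|\le Ce^{C\mu}\ve\qquad(\la\le\la'\le2\la).
\end{equation}
Let $\Xi$ be the set of the $m\le\nu$ sign changes, and let $\sigma=\la/(8C_m+\nu)\ge1$. We use the variable $\xi=\sigma(s-a)\in[0,L]$, where $L=2\sigma\de$. By Lemma \ref{Q}, the functions $f_j=Q_{\la+j\sigma}$ satisfy the hypothesis of Lemma \ref{cheb} if $\de_0$ is small.

Choose $\Phi$ as in that lemma, vanishing on $\Xi$. This is possible because there are $m$ linear conditions on $m+1$ coefficients. Then $\Phi\rho$ has one sign. Since $C_mL\le\la\de/4$, \eqref{mom} gives
\[\int_a^{a+\de}|\rho(s)|\dist(s,\Xi)^m\,ds\le Ce^{C\mu}e^{5\la\de/4}\ve=Ce^{C\mu}\ve^{3/8}.\]
Now $\mu/(\la\de)=(\la\de^{1+\be})^{\al/2-1}\le(C_1/2)^{\al/2-1}$. So the right-hand side is at most $\ve^{1/4}$ for large $C_1$. On the $\ve^{1/(4n)}$-neighbourhood of $\Xi$ we use $|\rho|\le M$. We obtain $\|\rho\|_{L^1(a,a+\de)}\le(1+2\nu M)\ve^{1/(4n)}$, which proves (b).
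\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The points $t_0,t_n,t_{2n},\dots$ and $T$ divide $(0,T)$ into at most $\ell$ blocks. Each block has at most $\nu$ sign changes in its interior. We claim that, for each block $(a,b)$ and all small $\ve>0$,
\begin{equation}\label{block}
E(a)\le\ve\quad\Longrightarrow\quad E(b)\le C|\log\ve|^{-2/\be}.
\end{equation}
Define $\de$ by $C_1\de^{-\be}=\vartheta^{4\nu+1}|\log\ve|$. Consider the cells $(a+i\de,a+(i+1)\de)$ with $i\ge0$ and $a+(i+2)\de\le b$. Call a cell bad if $(a+i\de,a+(i+2)\de)$ contains a sign change. At most $2\nu$ cells are bad, and the others form at most $2\nu+1$ runs of consecutive cells.

We cross each run by Lemma \ref{steps}(a) and each bad cell by Lemma \ref{steps}(b). After at most $4\nu+1$ steps we reach a point $b'\in(b-2\de,b]$ with
\[E(b')\le\exp(-C_1\de^{-\be})\le\de^2.\]
If $b<T$, then $\rho(b)=0$. If $b=T$, then $|\rho|\le\de$ at some point of $(b'-\de,b')$. In both cases $|\rho|\le C\de$ on $(b',b)$. Hence $E(b)\le C\de^2$, which is \eqref{block}.

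Since $2/\be=2(2/\al-1)\ge2$, the quantity $\ve'=C|\log\ve|^{-2/\be}$ satisfies $|\log\ve'|\ge\log|\log\ve|$ for small $\ve$. Starting from $E(0)\le D$ and applying \eqref{block} at most $\ell$ times completes the proof.
\end{proof}

\section{Proof of the Optimality}\label{s4}

We construct $u=S[\rho g+F+Z]$ with auxiliary sources $F$ and $Z$, and then set $q=-(F+Z)/u$. Obtaining a coefficient by such a division is familiar from counterexamples to Cauchy uniqueness \cite{Hor}. Here $\rho$ is a chain of pulses. The source $F$ turns part of each pulse into a field that is odd about a hyperplane through $x_0$. The source $Z$ cancels the signal at $x_0$, and it is supported where the odd fields keep $u$ away from zero. Each odd field hides the onset of the next pulse, which can therefore be larger by one logarithm.

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Step 1: scales and pulses.} Let $x_0=0$. Choose a unit vector $\mathbf e'\perp\mathbf e$ and write $x'=x\cdot\mathbf e'$. By \eqref{g2} and H\"older continuity, there is $p'\ge1$ such that
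\begin{equation}\label{ball}
g(x)\ge c_0h^p/2\qquad\text{for }|x-(r_0+h)\mathbf e|\le4h^{p'}
\end{equation}
when $h$ is small. The function
\[f_h=\theta_{h^{p'}}\big(\cdot-(r_0+h)\mathbf e-2h^{p'}\mathbf e'\big)-\theta_{h^{p'}}\big(\cdot-(r_0+h)\mathbf e+2h^{p'}\mathbf e'\big)\]
is odd in $x'$ and non-negative for $x'>0$. Fix $0\le\psi\in C_0^\infty(0,1)$ with $\psi(\frac12)>0$, and put
\[\varrho(t)=\sum_{i=0}^n(-1)^i\binom ni\psi((n+1)t-i),\qquad\psi_1(t)=\psi(2(n+1)t-1).\]
The function $\varrho$ changes sign $n$ times, and its moments of order less than $n$ vanish.

Let $P=p'd+p(k+1)+1$ and $c_*=\frac12\vp(r_0/4,1)$. Let $A\ge1+1/\be$ be a large number to be chosen. \emph{Below, the exponents in factors $h^{-C}$ do not depend on $A$ or $T$, and no constant depends on $D$.} Starting from $m_0=h_0=D$, define
\begin{gather*}
h_j=\frac{c_*}{|\log m_{j-1}|}\quad(1\le j\le\ell),\\
\de_j=h_j^A,\qquad m_j=\de_j^{2+k+\al}h_j^{P+p'},\qquad\ep_j=\de_j^{n+2}\quad(1\le j<\ell).
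\end{gather*}
Also put $\de_\ell=h_\ell^{1/\be}$ and $\ep_0=\ep_\ell=m_\ell=0$. As $D\to0$, we have $1/h_j\asymp\log_j(1/D)$, and $m_{j-1}\le h_{j-1}$ is smaller than every fixed power of $h_j$. The decisive fact is that $n>k+\al$. It gives
\begin{equation}\label{gain}
\ep_j=h_j^{A(n-k-\al)-P-p'}m_j\le h_j^{d+1}m_j\qquad(1\le j<\ell)
\end{equation}
for large $A$.

Let $T_0=T/\ell$, $s_j=jT_0$ for $0\le j<\ell$, and $s_\ell=T-\de_\ell$. With small constants $c',c''>0$, put
\begin{align*}
\rho_0&=c'D\,\psi(4t/T_0),\qquad\rho_\ell=(-1)^{n(\ell-1)}c''\de_\ell\,\psi((t-s_\ell)/\de_\ell),\\
\rho_j&=(-1)^{n(j-1)}c''\de_j\,\varrho((t-s_j)/\de_j)\qquad(1\le j<\ell),\\
F_j&=\de_j^{1+k+\al}h_j^P\,\psi_1((t-s_j)/\de_j)\,f_{h_j}(x)\qquad(1\le j<\ell).
\end{align*}
The sum $\rho=\sum_{j=0}^\ell\rho_j$ has $n(\ell-1)\le N$ sign changes, so $\rho\in\cU_N$. Moreover
\begin{equation}\label{size}
\|\rho\|_{L^1(0,T)}\ge c\,\de_\ell^2\ge c\,(\log_\ell(1/D))^{-2/\be}.
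\end{equation}
Write $F=\sum F_j$ and $v_j=S[\rho_jg]$ for $1\le j\le\ell$. Write $w_0=S[\rho_0g]$, $w_j=S[F_j]$ for $1\le j<\ell$, and $w=\sum_{j<\ell}w_j$.

\emph{Step 2: cancelling the signal.} For $1\le j\le\ell$, let $B_j$ be the closed ball of radius $h_j$ centred at $\xi_j=2^{-j}r_0\mathbf e+2h_j\mathbf e'$. Put $\theta^j=\theta_{h_j}(\cdot-\xi_j)$ and $R_j=(1-2^{-j})r_0$. These balls are disjoint from each other and from $\supp g$. On $B_j$ we have $x'\asymp h_j$.

Apply Lemma \ref{cancel} with $m=1$ and the bump $\theta^j$. For $f=g$ it gives $V_j\in\cK(R_j-3h_j)$. For $f=\theta^{j-1}$ and $j\ge2$ it gives $V_j'\in\cK(c)$. For $j<\ell$, let $\chi_j$ be a fixed smooth function equal to $1$ for $t\le s_j+T_0/2$ and to $0$ for $t\ge s_j+3T_0/4$. Let $\chi_\ell=1$. Define
\begin{equation}\label{zeta}
\zeta_1=V_1*\rho_1,\qquad\zeta_j=V_j*\rho_j-V_j'*\big((1-\chi_{j-1})\zeta_{j-1}\big),\qquad Z=\sum_{j=1}^\ell\chi_j\zeta_j\theta^j.
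\end{equation}
The source $\rho_jg-(1-\chi_{j-1})\zeta_{j-1}\theta^{j-1}+\zeta_j\theta^j$ produces no signal at $0$; the middle term is absent for $j=1$. These sources add up to $(\rho-\rho_0)g+Z$. The odd source $F$ produces no signal at $0$ either. Consequently $u:=S[\rho g+F+Z]$ satisfies $u(0,\cdot)=w_0(0,\cdot)$, and
\begin{equation}\label{data}
\|u(0,\cdot)\|_{L^1(0,T)}\le D
\end{equation}
if $c'$ is small. The function $\chi_j\zeta_j$ is supported in $I_j=[s_{j-1}+T_0/2,\ s_j+3T_0/4]\cap[0,T]$.

It remains to show that $u\ne0$ on $\supp(F+Z)$, and that $(F+Z)/u$ is small together with its first $k$ time derivatives. Fix $1\le j\le\ell$, write $h=h_j$ and $\de=\de_j$, and let $0\le l\le k$.

\emph{Step 3: upper bounds.} Put $\cE(t)=e^{-\vp(R_j,t-s_j)}$ if $t-s_j>h^{1/\be}$, and $\cE(t)=0$ otherwise. This function is non-decreasing. For $j=\ell$ it vanishes on $[0,T]$.

Let $r=R_j+O(h)$. If $\tau>h^{1/\be}$, then $\vp(r,\tau)=\vp(R_j,\tau)+O(1)$. If $\tau\le h^{1/\be}$, then $\tau^{-C}e^{-\vp(r,\tau)}\le Ce^{-2c_*/h}=Cm_{j-1}^2$. So for $V\in\cK(r)$, Lemma \ref{kernel}(b) gives
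\begin{equation}\label{Vb}
\sup_{0<\tau\le t-s_j}|V^{(i)}(\tau)|\le C\big(h^{-C}\cE(t)+m_{j-1}^2\big)\qquad(i\le n+k).
\end{equation}
For $1\le i<\ell$, the pulse $\rho_i$ is the $n$-th derivative of a function supported in $[s_i,s_i+\de_i]$ with $L^1$-norm $C\ep_i$. Hence
\begin{equation}\label{Vrho}
|\pa_t^l(V*\rho_j)(t)|\le C\big(h^{-C}\ep_j\cE(t)+m_{j-1}^2\big).
\end{equation}
For $j=\ell$ this follows directly from \eqref{Vb}. Likewise, $\|V*\rho_i\|_{C^k}\le C\ep_i$ for $V\in\cK(c)$ and $1\le i<\ell$. By \eqref{zeta} and induction, $\|\zeta_i\|_{C^k}\le C\ep_i$ for $i<\ell$.

Let $t\in I_j$, and consider the terms of $Z$ on $[0,t]$.
\begin{itemize}
\item Those with $i<j$ are $O(\ep_ih_i^{-d})=O(h_{j-1}m_{j-1})$ together with their derivatives, by \eqref{gain}.
\item The function $\zeta_j$ obeys \eqref{Vrho}, up to a term $O(\ep_{j-1})$.
\item The function $\zeta_{j+1}$ is $O(\ep_j)$ in $C^k[0,t]$. It vanishes there unless $t\ge s_j+T_0/2$, and in that case $\cE(t)\ge c$.
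\item All later terms vanish.
\end{itemize}
For $x\in B_j$ we have $v_i(x,\cdot)=V*\rho_i$ with $V\in\cK(R_j-3h)$, and $v_i=0$ on $I_j$ for $i>j$. Finally, $S$ is bounded in the supremum norm and commutes with $\pa_t$ on our sources. For $t\in I_j$ we conclude that
\begin{equation}\label{err}
\|\pa_t^lZ(\cdot,t)\|_\infty+\|\pa_t^lS[Z](\cdot,t)\|_\infty+\sup_{B_j}|\pa_t^l(u-w)(\cdot,t)|\le Ch^{-C}\big(\ep_j\cE(t)+h_{j-1}m_{j-1}\big).
\end{equation}

\emph{Step 4: the quotient on $B_j\times I_j$.} By oddness and \eqref{Y}, for $x'>0$ and $1\le i<\ell$,
\[w_i(x,t)=4\pi x'\iint_{y'>0}y'F_i(y,s)\int_0^1Y_{d+2}\Big(\sqrt{|x-y|^2+4zx'y'},\ t-s\Big)\,dz\,dy\,ds.\]
The integrand is non-negative, and $\iint_{y'>0}y'F_i\asymp m_i$.

For $1\le i<j$ we have $t-s\ge T_0/4$. So $w_i\ge chm_i$ and $|\pa_t^lw_i|\le Cm_i$. The same bounds hold for $w_0$.

For $i=j<\ell$, the first argument of $Y_{d+2}$ is $r=R_j+O(h)$. If $t-s_j>h^{1/\be}$, then $\vp(r,t-s)=\vp(R_j,t-s_j)+O(1)$, because $0\le s-s_j\le\de\le h^{1+1/\be}$. Lemma \ref{kernel}(a) therefore gives $w_j\ge chm_j\cE$. The derivatives of $w_j$ are bounded by \eqref{Vb}. Putting $\cM=m_{j-1}+m_j\cE(t)$, we obtain
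\[w\ge ch\cM,\qquad|\pa_t^lw|\le Ch^{-C}\cM.\]
By \eqref{gain}, the right-hand side of \eqref{err} is at most $Ch^{A(n-k-\al)-C}\cM$. For large $A$ it follows that $u\ge ch\cM$ on $B_j\times I_j$. The Leibniz rule then gives
\[|\pa_t^l(Z/u)|\le Ch^{A(n-k-\al)-C}\le Ch.\]

\emph{Step 5: the quotient on $\supp F_j$, $j<\ell$.} At these times only the first bump of $\rho_j$ has acted, and at least its first half is complete. For large $A$ we have $\de^{\al/2}\le h^{p'}$. By scaling, the integral of $Y(\cdot,\tau)$ over $\{|x|<h^{p'}\}$ is then at least $c\tau^{\al-1}$ for $\tau\le\de$. Together with \eqref{ball} and $g\ge0$, this gives
\[|v_j|\ge c\,\de^{1+\al}h^p,\qquad|\pa_t^lv_j|\le C\de^{1+\al-l}.\]
By the choice of $P$,
\[|\pa_t^lF_j|\le C\de^{1+k+\al-l}h^{p(k+1)+1},\qquad|\pa_t^lw_j|\le C\de^{1+2\al-l}.\]
The sources of $v_i$ and $w_i$ with $i<j$ are $O(h_{j-1})$, and they ended at least a time $T_0/2$ earlier. By \eqref{Y}, these fields and their time derivatives are $O(h_{j-1})$. By \eqref{err}, $|\pa_t^lS[Z]|\le Ch^{-C}(\de^3+h_{j-1})$.

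For large $A$ we thus have $|u|\ge c\,\de^{1+\al}h^p$ and $|\pa_t^lu|\le C\de^{1+\al-l}$. Hence
\[|\pa_t^l(F_j/u)|\le C\de^{k-l}h^{p(k+1)+1-p(l+1)}\le Ch.\]

Now fix $A$. Set $q=-(F+Z)/u$ on $\supp(F+Z)$, and $q=0$ elsewhere. Then $u$ solves \eqref{eq}, and $\|\pa_t^lq\|_\infty\le Ch_\ell$ for $l\le k$. So $q\in\cP_k$ for small $D$. Together with \eqref{size} and \eqref{data}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The construction can be carried out on any interval $(T-T_i,T)$. Since $A$ and $c_*$ do not depend on its length, neither does the constant in \eqref{size}, provided that $D$ is small enough.

Start with $T_1=T$. Given $T_i$, choose $D_i\le1/i$ so small that the construction gives $\rho^i$ and $q_i$ with $\|q_i\|_\infty\le2^{-i}\Lambda$. Extend both by zero to earlier times. Then choose $T_{i+1}\le\min(T_i/4,D_i)$, and cut $q_i$ off continuously between the times $T-2T_{i+1}$ and $T-T_{i+1}$.

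The sum $q$ of the cut-off potentials belongs to $\cP_0$. The solution for $q$ and $\rho^i$ agrees with the constructed one up to time $T-2T_{i+1}$, and it is uniformly bounded afterwards. So its data have $L^1$-norm at most $CD_i$, while \eqref{size} still holds.
\end{proof}

The iterated logarithms are not merely an effect of the final time. If $\ell\ge2$, the pulse $\rho_{\ell-1}$ shows that $\|\rho\|_{L^1(0,T-T_0/2)}\ge c(\log_{\ell-1}(1/D))^{-2A}$.

\section{Proofs of Theorems \ref{nonuniq} and \ref{analytic}}\label{s5}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
\emph{Step 1: a profile invisible to all sensors.} We use the dimension count that is standard for underdetermined differential systems (cf.\ \cite[\S2.3.8]{Gro}). For an operator $\mathcal B=\sum_{|\gamma|\le L}b_\gamma(y)\pa_y^\gamma$ and a function $H$ of one variable,
\[\mathcal B\,H(|x-y|^2)=\sum_{j=0}^LP_j(x,y)H^{(j)}(|x-y|^2).\]
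The conditions $P_j(x_i,\cdot)=0$ are $m(L+1)$ linear equations for the $\binom{L+d}d$ coefficients $b_\gamma$, over the field of real rational functions of $y$. Since $d\ge2$, they have a nonzero polynomial solution for large $L$. Let $L$ now denote the order of this solution. Then $P_L=\sum_{|\gamma|=L}b_\gamma(y)(2y-2x)^\gamma$ is a nonzero polynomial.

Choose $y_*$ with $g(y_*)\ne0$, $\nabla g(y_*)\ne0$ and $P_L(\cdot,y_*)\not\equiv0$. A nonzero polynomial vanishes identically on only finitely many concentric spheres. So for a suitable small $r'$ there are points $y_i$ with $|y_i-x_i|=r'$ and $P_L(y_i,y_*)\ne0$. For small $h>0$, let $B_i$ be the closed ball of radius $h$ about $y_i$, and put $f=\mathcal B^*\theta_h(\cdot-y_*)$, where $\mathcal B^*$ is the formal adjoint. Then $g$ and $\nabla g$ do not vanish on $\supp f$.

For $x\notin\supp g$, \eqref{Y} gives
\[W(x,t):=(Y(\cdot,t)*f)(x)=\sum_{j=0}^L(-\pi)^j\int\theta_h(y-y_*)P_j(x,y)Y_{d+2j}(|x-y|,t)\,dy.\]
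Thus $W(x_i,\cdot)=0$. By Lemma \ref{kernel}(a), the term $j=L$ dominates on $B_i$ as $t\to0$. Likewise, in $(y_*-y_i)\cdot\nabla_xW$ the term containing $Y_{d+2L+2}$ dominates. Let $\widetilde W$ denote either of these two functions. There is $\tau_0\in(0,T)$ such that
\begin{equation}\label{Wsign}
\widetilde W\text{ has one sign and }|\widetilde W|\ge ce^{-Ct^{-\be}}\text{ on }B_i\times(0,\tau_0].
\end{equation}

\emph{Step 2: the sources.} Fix $p>4/\al$, and let $X=X(t)=a/t$, where $a$ is a large parameter. The constants below do not depend on $a$. Let $\Pi$ be a smooth $2\pi$-periodic function of mean $1$, supported where the cosine is at least $\frac12$. Put
\[\sigma=e^{-X}\cos X^p,\qquad\rho=\pa_t^\al\sigma,\qquad F=e^{-2X}\Pi(X^p)f,\qquad\eta=e^{-2X}(\Pi(X^p)-1).\]
Then $\rho$ is smooth, and $0\in\supp\rho$ because $\sigma=J^\al\rho$.

Apply Lemma \ref{cancel} to $\rho g$ and to $\eta f$. This gives a source $Z=\sum_j(V_j*\rho+V_j'*\eta)\theta_h(\cdot-y_j)$ for which $S[\rho g+\eta f+Z]$ vanishes at all sensors. So does $w:=S[e^{-2X}f]$, by Step 1. Therefore $u:=S[\rho g+F+Z]$ vanishes at all sensors.

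\emph{Step 3: the oscillating sources are negligible at a distance.} We claim that, for $V\in\cK(r)$,
\begin{equation}\label{osc}
|\pa_t^i(V*\rho)|+|\pa_t^i(V*\eta)|\le C_ie^{-X^2}.
\end{equation}
We have $V*\rho=(\pa_t^\al V)*\sigma$ with $\pa_t^\al V\in\cK(r)$. By Fourier expansion of $\Pi$ and complex conjugation, it suffices to bound $\pa_t^i(V*\phi)$ uniformly for $\phi=\exp(-l'X+\mathrm ilX^p)$, where $l'\in\{1,2\}$ and $l\ge1$.

In the integral defining $J^j\phi(t)$, deform the path to $s=t(1-z)e^{-\mathrm i\pi z/(4p)}$, $0\le z<1$. On this path $|t-s|\le2tz$, $|ds|\le2t\,dz$ and $|\phi(s)|\le e^{-X(t)^pz/2}$. Thus $|J^j\phi(t)|\le(4TX(t)^{-p})^j$, and this bound increases with $t$. Now $\pa_t^i(V*\phi)=V^{(i+j)}*J^j\phi$. Lemma \ref{kernel}(b) with $j=\lceil X(t)^2\rceil$ bounds this by $C_i(CX^{4/\al-p})^j$. Since $X\ge a/T$, \eqref{osc} follows for large $a$.

Consequently, all derivatives of $Z$ and $S[Z]$ are $O(e^{-X^2})$. The same is true of all derivatives of $u-w$ on the balls $B_i$.

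\emph{Step 4: lower bounds.} Let $\widetilde w=e^{-2X}*\widetilde W$ and $\tau_1=\tau_0t/(2T)$. By \eqref{Wsign}, on $B_i$,
\[|\widetilde w|\ge ce^{-Ct^{-\be}}e^{-2X(t-\tau_1)}-C\,\mathbf 1_{\{t>\tau_0\}}\,e^{-2X(t-\tau_0)}.\]
For $t>\tau_0$ we have $X(t-\tau_0)-X(t-\tau_1)\ge a\tau_0/(2T^2)$, so the last term is absorbed for large $a$. Since $\tau_1\le t/2$ and $\be\le1$, we get $|\widetilde w|\ge e^{-5X}$. By Step 3,
\[|u|\ge ce^{-5X},\qquad|\nabla u|\ge ce^{-5X}\qquad\text{on }B_i\times(0,T].\]

On $\supp F$ we use the identity $u=\sigma g+S[\sigma\tri g]+S[F+Z]$. Since $X(s)\ge X(t)+a(t-s)/T^2$ for $s<t$, the second term and its gradient are $O(a^{-\al}e^{-X})$. The third term and its gradient are $O(e^{-2X})$. As $\sigma\ge e^{-X}/2$ on $\supp F$, we obtain
\[|u|\ge ce^{-X},\qquad|\nabla u|\ge ce^{-X}\qquad\text{on }\supp F\cap\{t>0\}.\]

\emph{Step 5: the coefficients.} On $\supp(F+Z)\cap\{t>0\}$ put
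\[q=-\frac{F+Z}u\qquad\text{or}\qquad b=-(F+Z)\frac{\nabla u}{|\nabla u|^2},\]
and extend by zero. Then $u$ solves the required equation. Each derivative of $u$ is $O(X^Ce^{-X})$, each derivative of $F$ is $O(X^Ce^{-2X})$, and each derivative of $Z$ is $O(e^{-X^2})$. By Step 4, each derivative of $q$ and of $b$ is $O(e^{-X/2})$. So both are smooth up to $t=0$, and their $C^k$-norms tend to $0$ as $a\to\infty$.
\end{proof}

For Theorem \ref{analytic} we look for a real point near which the Laplace transform of $\rho$ varies slowly. This is in the spirit of the Wiman--Valiron method \cite{Hay}.

\begin{proof}[Proof of Theorem \ref{analytic}]
Suppose that $\rho\ne0$. After a translation in time, $0$ is the first point of $\supp\rho$. Choose $R<T/2$ such that $q$ is holomorphic and bounded for $|t|<2R$, and enlarge $\Lambda$ accordingly. Then $K(\tau,s)$ is holomorphic in $|s|<R$ for $\tau<R$, and it satisfies the second bound in \eqref{major} with $i=0$. Hence
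\[\widetilde Q_\la(s)=\ka^{-1}\int_0^Re^{-\la\tau}K(\tau,s)\,d\tau\]
tends to $1$ uniformly in $|s|<R$ as $\la\to\infty$.

Put $\eta=R/(8e)$, normalize $\|\rho\|_{L^1(0,\eta)}=1$, and let $F(z)=\int_0^\eta e^{-zs}\rho(s)\,ds$. Since the data vanish on $(0,\eta)$, \eqref{volt} and \eqref{kappa} give
\[\Big|\int_0^\eta e^{-\la s}\widetilde Q_\la(s)\rho(s)\,ds\Big|\le C\ka^{-1}e^{-\la\eta}\le e^{-\la\eta/2}\]
for large $\la$. Expanding $\widetilde Q_\la-1$ in powers of $s$, we find
\begin{equation}\label{ineq}
|F(\la)|\le o(1)\sum_{j\ge0}R^{-j}|F^{(j)}(\la)|+e^{-\la\eta/2}\qquad(\la\to\infty).
\end{equation}

There are arbitrarily large $\la_*$ with $|F(\la_*)|\ge e^{-\eta\la_*/16}$. Otherwise the Phragm\'en--Lindel\"of and Paley--Wiener theorems would give $\rho=0$ on $(0,\eta/16)$. For such a $\la_*$, put $H(z)=F(z)e^{-\eta(z-\la_*)^2/\la_*}$, and let $\la_1$ maximize $|H|$ on $\R$. From $|F(x+\mathrm iy)|\le\max(1,e^{-\eta x})$ we get
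\[|\la_1-\la_*|\le\la_*/4,\qquad|F(\la_1)|\ge|H(\la_1)|\ge e^{-\eta\la_*/16},\qquad|H(x+\mathrm iy)|\le e^{\eta y^2/\la_*}.\]
The three lines theorem now gives $|H(x+\mathrm iy)|\le|H(\la_1)|e^{2\eta|y|}$ for $|y|\le\la_*$. Therefore
\[|F(\la_1+z)|\le|F(\la_1)|e^{4\eta|z|}\]
for $|z|\le\la_*$. The same inequality holds for $|z|>\la_*$, because $|F(\la_1+z)|\le e^{\eta|z|}$.

Cauchy's estimates yield $|F^{(j)}(\la_1)|\le(4e\eta)^j|F(\la_1)|=(R/2)^j|F(\la_1)|$. By \eqref{ineq}, $|F(\la_1)|\le2e^{-3\eta\la_*/8}$ for large $\la_*$. This contradicts the lower bound for $|F(\la_1)|$.
\end{proof}

\section{Conclusions}\label{s6}

For a remote sensor in dimension $d\ge2$, the time regularity of the medium decides how much of the release history can be recovered. With $k$ time derivatives and $N$ sign changes, the modulus of continuity contains exactly $1+\lfloor N/(\lfloor k+\al\rfloor+1)\rfloor$ logarithms. With no bound on sign changes, a smooth medium can hide a source from any finite set of sensors, whereas a potential analytic in time cannot.

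Several questions remain. We worked in the whole space and did not treat bounded domains. For $k\ge1$, the extremal potential in Theorem \ref{main}(b) depends on $D$, and we have not shown that a single potential suffices. Theorem \ref{analytic} gives no rate of stability. Finally, the drift in Theorem \ref{nonuniq} need not be divergence free, and it would be of practical interest to know whether an incompressible wind can hide a source as well.

\begin{thebibliography}{99}\small
\bibitem{CP} J. R. Cannon and S. P\'erez Esteva, An inverse problem for the heat equation, \emph{Inverse Problems} 2 (1986), 395--403.
\bibitem{CDR} P. Caro, D. Dos Santos Ferreira and A. Ruiz, Stability estimates for the Calder\'on problem with partial data, \emph{J. Differential Equations} 260 (2016), 2457--2489.
\bibitem{DO} Z. Darbenas and M. Oliver, Uniqueness of solutions for weakly degenerate cordial Volterra integral equations, \emph{J. Integral Equations Appl.} 31 (2019).
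\bibitem{DT} N. V. Duc and N. V. Thang, Stability estimate for the time-dependent source function component of parabolic equations with coefficients dependent on space and time variables, \emph{J. Inverse Ill-Posed Probl.} (2025), doi:10.1515/jiip-2025-0024.
\bibitem{EK} S. D. Eidelman and A. N. Kochubei, Cauchy problem for fractional diffusion equations, \emph{J. Differential Equations} 199 (2004), 211--255.
\bibitem{FK} K. Fujishiro and Y. Kian, Determination of time dependent factors of coefficients in fractional diffusion equations, \emph{Math. Control Relat. Fields} 6 (2016), 251--269.
\bibitem{Gro} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem{Hay} W. K. Hayman, The local growth of power series: a survey of the Wiman--Valiron method, \emph{Canad. Math. Bull.} 17 (1974), 317--358.
\bibitem{Hor} L. H\"ormander, Non-uniqueness for the Cauchy problem, Lecture Notes in Math. 459, Springer, 1975, 36--72.
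\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems}, Interscience, 1966.
\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, On instability mechanisms for inverse problems, \emph{Ars Inveniendi Analytica} (2021), Paper No. 7.
\bibitem{LLYu} Z. Li, Y. Liu and K. Yu, Sharp stability for the inverse $t$-source problem for a space-fractional diffusion equation by the single point observation, arXiv:2612.11194.
\bibitem{LLY} Y. Liu, Z. Li and M. Yamamoto, Inverse problems of determining sources of the fractional partial differential equations, in \emph{Handbook of Fractional Calculus with Applications}, Vol. 2, De Gruyter, 2019; arXiv:1904.05501.
\bibitem{LRY} Y. Liu, W. Rundell and M. Yamamoto, Strong maximum principle for fractional diffusion equations and an application to an inverse source problem, \emph{Fract. Calc. Appl. Anal.} 19 (2016), 888--906.
\bibitem{LZ} Y. Liu and Z. Zhang, Reconstruction of the temporal component in the source term of a (time-fractional) diffusion equation, \emph{J. Phys. A} 50 (2017), 305203; arXiv:1704.04987.
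\bibitem{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.
\bibitem{STY} S. Saitoh, V. K. Tuan and M. Yamamoto, Reverse convolution inequalities and applications to inverse heat source problems, \emph{J. Inequal. Pure Appl. Math.} 3 (2002), Article 80.
\bibitem{SY} K. Sakamoto and M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, \emph{J. Math. Anal. Appl.} 382 (2011), 426--447.
\end{thebibliography}
\end{document}
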